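# Minimal presentations and asphericity for the complement of the singular locus of Lauricella's $F_C$ and its higher-rank analogues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a complete presentation of the fundamental group of the complement of the singular locus of the hypergeometric system $F_C^{p,n}$ of rank $p^n$, for all $p$ and $n$. We compute the Schur multiplier and show that the presentation has the fewest possible generators and relations. For $p=2$, which is Lauricella's $F_C$, we also prove that the complement is aspherical exactly when $n\le 4$.

## 1. Introduction

Fix integers $p_1,\dots,p_n\ge2$ and write $[n]=\{1,\dots,n\}$. The group $G=\mu_{p_1}\times\dots\times\mu_{p_n}$ acts coordinatewise on $\mathbb C^n$. Let $H=\{z_1+\dots+z_n=1\}$. Let $M$ be the complement of the coordinate hyperplanes and of the hyperplanes $gH$ $(g\in G)$, and put $X=M/G$. In the coordinates $x_m=z_m^{p_m}$, the space $X$ is the complement of

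$$x_1\cdots x_n\prod_{g\in G}\Bigl(1-\sum_m g_mx_m^{1/p_m}\Bigr)=0 .$$

If all $p_m=p$, this is the singular locus of the system $F_C^{p,n}$ of [KMOT1]. If all $p_m=2$, it is the singular locus of Lauricella's $F_C$, and we write $X=X^{(n)}$.

We base loops in the simplex $\{z_m>0,\ \sum z_m<1\}$ and compose paths from left to right. For $m\in[n]$, the loop $\gamma_m$ rotates $z_m$ by $2\pi/p_m$. The loop $\gamma_0$ is the positive meridian of $H$ at the open face $\sum z_m=1$ of the simplex. We call these the *standard loops*.

### Previous results

Goto and Kaneko [GK] found the following relations in $\pi_1X^{(n)}$, where $\gamma_I=\prod_{i\in I}\gamma_i$:

$$[\gamma_i,\gamma_j]=1,\qquad(\gamma_0\gamma_i)^2=(\gamma_i\gamma_0)^2,\qquad[\gamma_I\gamma_0\gamma_I^{-1},\gamma_J\gamma_0\gamma_J^{-1}]=1. \tag{1}$$

Here $i,j\in[n]$, and $I,J$ are disjoint and nonempty with $I\cup J\subsetneq[n]$. Their main theorem says that (1) is a presentation for $n=3$. The case $n=2$ is due to Kaneko [Ka]. Terasoma [T] proved that (1) is a presentation for all $n$. It has $\binom n2+n+\frac12(3^n-3\cdot2^n+3)$ relations.

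Terasoma uses the Salvetti complex, which requires a real arrangement. For $p\ge3$, the case $(p,n)=(3,2)$ is treated in [KMO]. For general $(p,n)$, Kaneko, Matsumoto, Ohara and Terasoma [KMOT2] prove that the standard loops generate. They obtain some relations, including $(\gamma_0\gamma_i)^p=(\gamma_i\gamma_0)^p$, and note that there are more.

### New results

For $v\in\mathbb Z^n$ put
$$\gamma^v=\gamma_1^{v_1}\cdots\gamma_n^{v_n},\qquad a_v=\gamma^v\gamma_0(\gamma^v)^{-1},\qquad u_m=v_m/p_m .$$
Define words $D_K$ and $Z_K$ by $D_\emptyset=\gamma_0$ and, for nonempty $K\subset[n]$ with $k=\max K$,
$$D_K=(D_{K\setminus k}\,\gamma_k)^{p_k}\gamma_k^{-p_k},\qquad Z_K=D_K\prod_{m\in K}\gamma_m^{p_m}.$$

**Theorem A.** *For all $n$ and $p_1,\dots,p_n$, the group $\pi_1X$ has generators $\gamma_0,\dots,\gamma_n$ and defining relations*

* **(R1)** $[\gamma_i,\gamma_j]=1$ *for* $1\le i<j\le n$;
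* **(R2)** $[Z_K,\gamma_0]=1$ *for* $\emptyset\ne K\subsetneq[n]$;
* **(R3)** $[\gamma_0,a_v]=1$ *whenever* $u_j<0<u_i<u_j+1$ *for some* $i,j$.

For $K=\{m\}$, relation (R2) says $(\gamma_0\gamma_m)^{p_m}=(\gamma_m\gamma_0)^{p_m}$. For $X^{(n)}$, the family (R3) is empty.

To make (R3) finite, consider the vectors $v$ with $0\le v_m<p_m$ whose nonzero $u_m$ take at least two values. Let $i(v)$ be the first index where the least nonzero value occurs, and $j(v)$ the first index where the greatest value occurs. Let $\mathcal V$ be the set of such $v$ with $i(v)<j(v)$. Put $\hat v=v-p_{j(v)}\mathbf e_{j(v)}$, where $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis. Finally, let $d_K=\gcd(p_m:m\in K)$.

**Theorem B.** *Let $n\ge2$.*

1. *In (R3) it suffices to use the vectors $\hat v$ with $v\in\mathcal V$. This leaves $\binom n2+2^n-2+|\mathcal V|$ relations in total.*
2. $\displaystyle H_2(\pi_1X;\mathbb Z)\cong\mathbb Z^{\binom n2+n+|\mathcal V|}\oplus\bigoplus_{2\le|K|\le n-1}\mathbb Z/d_K$.
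3. *If $d_{[n]}>1$, no presentation of $\pi_1X$ has fewer generators or fewer relations. This covers every $F_C^{p,n}$, for which $|\mathcal V|=\frac12\bigl(p^n-1-(2^n-1)(p-1)\bigr)$.*
4. *In particular, the least number of relations for $\pi_1X^{(n)}$ is $\binom n2+2^n-2$. It is also attained by keeping in (1) one arbitrary pair $\{I,J\}$ for each value of $I\cup J$.*

The last theorem decides when the Goto–Kaneko presentation describes a $K(\pi,1)$.

**Theorem C.** *The space $X^{(n)}$ is aspherical if and only if $n\le4$.*

The cases $n\le3$ and $n\ge5$ are easy, and no novelty is claimed for them; see [GMRS] on the corresponding "hyperpolygonal" arrangements. To my knowledge the case $n=4$ was open. It says that the Edelman–Reiner arrangement [ER] of 21 hyperplanes in $\mathbb C^5$ is a $K(\pi,1)$ arrangement.

Theorem A is proved by a convex variant of stratified Morse theory [GM]. Theorem C follows Allcock's approach to moduli spaces through nonpositive curvature [A].

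## 2. Convex sets and arrangements

In this section the arrangement is any finite set of affine hyperplanes in $\mathbb C^n$. A *flat* is a nonempty intersection of hyperplanes, including $\mathbb C^n$ itself. For an open set $U$, let $U^\circ$ be $U$ minus the hyperplanes. It is connected if $U$ is convex.

**Lemma 2.1.** *Let $U\subset V$ be nonempty open convex sets. Let $Q\subset V$ be a compact convex set that meets every flat meeting $V$. Suppose that $Q\setminus U$ consists of finitely many points $P_j\in\partial U$, and let $B_j$ be small open balls centred at them. Then $(U\cup\bigcup B_j)^\circ\to V^\circ$ is a weak homotopy equivalence.*

*Proof.* There is a smooth map $q:V\to Q$, equal to $P_j$ on $B_j$, such that $q(z)$ lies on every hyperplane containing $z$. Indeed, near any point $x$ we can take $q$ constant, with value in the smallest flat containing $x$. A partition of unity combines these choices.

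The vector field $q(z)-z$ is tangent to all the hyperplanes, so its flow preserves their complement. Its trajectories satisfy
$$z(t)\in e^{-t}z(0)+(1-e^{-t})Q .$$
Hence the flow exists for all $t\ge0$ and preserves $V$, $U$ and each $B_j$. It eventually carries every compact subset of $V$ into the neighbourhood $U\cup\bigcup B_j$ of $Q$. ∎

We use two special cases.

**(2a)** If $U\subset V$ meet the same flats, then $U^\circ\simeq V^\circ$.

**(2b)** Let $\rho$ be a strictly convex function tending to $\infty$, and put $U_c=\{\rho<c\}$. On each flat $L$ it has a unique minimum point $P_L$. Call these points *critical*. Suppose $\min\rho<c<c'$ and there is no critical value in $(c,c')$. Then
$$U_{c'}^\circ\simeq\Bigl(U_c\cup\bigcup B_P\Bigr)^\circ,$$
where $P$ runs over the critical points of value $c$. To see this, take for $Q$ the convex hull of the critical points of value at most $c$.

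**Lemma 2.2.** *Let $U\subset V$ be nonempty open convex sets. Suppose that $U$ meets every flat of codimension at most $k$ that meets $V$. Then $\pi_1U^\circ\to\pi_1V^\circ$ is surjective if $k=1$ and bijective if $k=2$.*

*Proof.* Choose convex bodies $Q_0\subset U$ and $Q_1\subset V$, with $Q_0\subset\operatorname{int}Q_1$, whose interiors meet the same flats as $U$ and $V$ respectively. Let $h_0,h_1$ be their gauges about an interior point of $Q_0$. For small $\varepsilon$ and large $C$, the convex function $\max\{\varepsilon(h_0-1),\,1+C(h_1-1)\}$ has $Q_0$ and $Q_1$ as its sublevel sets at $0$ and $1$. Approximate it by a smooth strictly convex function $\rho$. By (2a), we may assume $U=U_0$ and $V=U_1$.

After adding a small generic real linear function $\varphi$ to $\rho$, the points $P_L$ are pairwise distinct. Indeed, a coincidence gives one for some pair $L\subsetneq L'$. This forces $-\varphi|_{L'}$ into the measure-zero set $\{d\rho_x|_{L'}:x\in L\}$.

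Consider a critical point $P=P_L$ with value $c\in[0,1)$. Then $r=\operatorname{codim}L>k$. Take $P$ as origin and keep only the hyperplanes through it. Write $d\rho_P=\operatorname{Re}\ell$ with $\ell$ complex linear. The form $\ell$ vanishes on $L$ and on no larger flat.

By (2a) and scaling, the inclusion $(U_c\cap B_P)^\circ\to B_P^\circ$ is equivalent to $\{\ell=-1\}^\circ\to(\mathbb C^n)^\circ$. After dividing by $L$, this is a hyperplane section in $\mathbb C^r$ transverse to all strata, including those at infinity. By the Zariski–Lefschetz theorem [Di, Ch. 1, §6], the inclusion is $(r-1)$-connected. Now apply (2b) and van Kampen's theorem. ∎

Both lemmas pass to quotients by a finite group that preserves the open sets involved and acts freely off the hyperplanes.

## 3. Two local models

For $K\subset[n]$, let $G_K=\prod_{m\in K}\mu_{p_m}$ and $T_K=(\mathbb C^*)^K/G_K$. Put
$$W_K=\Bigl\{(z,y)\in(\mathbb C^*)^K\times\mathbb C:\ y\ne\sum_{m\in K}g_mz_m\ \text{ for all } g\in G_K\Bigr\}\Big/G_K .$$
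The slice $y=1$ is the space $X_K$ associated with $(p_m)_{m\in K}$. We base $W_K$ in the set $\{z_m>0,\ y>\sum z_m\}$ and define standard loops as before. Thus $W_\emptyset=\mathbb C^*$, with generator $\gamma_0$.

Let $P\in H$ have zero coordinates exactly in $K$. Call $P$ and its $G$-translates *simple* if $P\in gH$ only for $g\in G_K$. For a small ball $B$ around such a point, the coordinate $y=1-\sum_{m\notin K}z_m$ gives $B^\circ/G_K\simeq W_K$. Every point of $H$ with nonnegative real coordinates is simple, by the triangle inequality. At such a point, the standard loops of $W_K$ map to the standard loops of $X$.

**Lemma 3.1.** *Let $K\ne\emptyset$. Then $\pi_1W_K$ is obtained from $\pi_1X_K$ by making $Z_K$ central. If the standard loops generate $\pi_1X_K$, the single relation $[Z_K,\gamma_0]=1$ suffices.*

*Proof.* Let $\delta_K$ be the loop in $W_K$ that rotates $y$ once, with $z$ fixed. We prove by induction, together with the lemma, that $\delta_K=D_K$. This is clear for $K=\emptyset$.

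Let $k=\max K$ and $K'=K\setminus k$. In $X_K$, fix $z_m=\varepsilon$ for $m\in K'$, with $\varepsilon$ small. The punctures in the $x_k$-plane are $0$ and a small cluster near $1$. By the local model at $\mathbf e_k$, the loop around the cluster is $\delta_{K'}=D_{K'}$. So the circle $|x_k|=2^{p_k}$, reached by a path passing below the cluster, represents $D_{K'}\gamma_k$.

The loops $\gamma_m$ $(m\in K')$ can be carried along this path. Together with $D_{K'}\gamma_k$, they are the coordinate loops of the torus $\{|z_k|=2,\ |z_m|=\varepsilon\}/G_K\subset X_K$. Hence they commute. For $z^*=(\varepsilon,\dots,\varepsilon,2)$, the loop $e^{2\pi\mathrm it}z^*$ represents
$$(D_{K'}\gamma_k)^{p_k}\prod_{m\in K'}\gamma_m^{p_m}=Z_K .$$

The map $(z,y)\mapsto(z/y,y)$ identifies $W_K\setminus\{y=0\}$ with $X_K\times\mathbb C^*$. Let $\tau$ be the positive generator of the second factor. The hypersurface $y=0$ is smooth and connected. Its meridian $(z^*,e^{2\pi\mathrm it})$ represents $Z_K^{-1}\tau$. Therefore
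$$\pi_1W_K=(\pi_1X_K\times\langle\tau\rangle)/(\tau=Z_K),$$
which is the first assertion.

The loop $\tau$ rotates $y$ and all the $z_m$ simultaneously. So $\tau=\delta_K\prod_{m\in K}\gamma_m^{p_m}$, and $\delta_K=D_K$.

Finally, $Z_K$ already commutes with $D_{K'}\gamma_k$ and with $\gamma_m$ for $m\in K'$. If it also commutes with $\gamma_0$, it commutes with $D_{K'}$, and hence with $\gamma_k$. ∎

Let $N_K=\ker(\pi_1W_K\to\pi_1T_K=\mathbb Z^K)$. Let $Y_K=W_K\times_{T_K}W_K$, with coordinates $(z,y,y')$.

**Lemma 3.2.** *The two projections identify $\pi_1Y_K$ with $\pi_1W_K\times_{\mathbb Z^K}\pi_1W_K=(N_K\times N_K)\rtimes\mathbb Z^K$.*

*Proof.* Both spaces have sections over $T_K$, given by $y=y'=1+\sum|z_m|$. Let $T'\subset T_K$ be the Zariski open set where the numbers $\sum g_mz_m$ are distinct. Over $T'$, the two spaces are bundles with fibres $F$ and $F\times F$, where $F$ is a punctured plane. Their fundamental groups there are $\pi_1F\rtimes\pi_1T'$ and $(\pi_1F)^2\rtimes\pi_1T'$.

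Each component of the divisor $T_K\setminus T'$ has irreducible preimage, with a meridian in the section. So restoring these divisors kills exactly the normal closure of $J=\ker(\pi_1T'\to\mathbb Z^K)$. This replaces $\pi_1T'$ by $\mathbb Z^K$. It replaces each copy of $\pi_1F$ by its largest quotient on which $J$ acts trivially. ∎

## 4. The critical points

We use the $G$-invariant strictly convex function
$$\rho(z)=\sum_m c_m|z_m|+\eta\|z\|^2 .$$
Here $1<c_1<\dots<c_n$ are chosen close to $1$, and then $\eta>0$ is chosen small.

Fix $i\ne j$. For $r\in\mathbb R_{>0}^2$ and $\phi\in\mathbb R^2$, write
$$\langle r,\phi\rangle=r_1e^{\mathrm i\phi_1}\mathbf e_i+r_2e^{-\mathrm i\phi_2}\mathbf e_j .$$
For $\psi_1,\psi_2>0$ with $\psi_1+\psi_2<\pi$, put
$$r(\psi)=\frac{(\sin\psi_2,\ \sin\psi_1)}{\sin(\psi_1+\psi_2)} .$$
A triangle is determined by its side lengths, so the law of sines gives
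$$\langle r(\psi),\phi\rangle\in H\iff\phi\equiv\pm\psi\pmod{2\pi\mathbb Z^2}. \tag{2}$$
Both coordinates of $r(s\psi)$ increase strictly with $s\in(0,1]$. This follows by logarithmic differentiation, since $x\cot x$ decreases on $(0,\pi)$.

A *node* is a point $\langle r(\theta),\theta\rangle$, where
$$\theta=(\pi k/p_i,\ \pi l/p_j),\qquad k,l\in\mathbb Z_{\ge1},\qquad k/p_i+l/p_j<1 .$$
By (2), a node lies on two distinct lines cut out by the hyperplanes $gH$ in the $(i,j)$-plane. The nodes and the points $\mathbf e_m$ are therefore zero-dimensional flats, so they are critical.

**Lemma 4.1.** *If $L$ is a flat of codimension at most $2$, then $P_L$ is a $G$-translate of $0$, of some $\mathbf e_m$, or of a node. Moreover $P_H=\mathbf e_1$.*

*Proof.* For coordinate subspaces, $P_L=0$. Up to $G$, every other such flat is
$$L=\Bigl\{\sum z_m=\sum g_mz_m=1\Bigr\}\quad\text{for some }g\in G .$$

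We use the following criterion. Let $P\in L$ have support $I$, and suppose it is the only point of $L$ supported in $I$. Suppose a linear form $\sum\ell_mz_m$ is constant on $L$, with $\ell_mP_m=c_m|P_m|$ for $m\in I$ and $|\ell_m|<c_m$ for $m\notin I$. Then, for some $\kappa>0$ and all $z\in L$,
$$\sum c_m|z_m|-\sum c_m|P_m|=\sum\bigl(c_m|z_m|-\operatorname{Re}\ell_mz_m\bigr)\ge\sum_{m\notin I}(c_m-|\ell_m|)|z_m|\ge\kappa\|z-P\| .$$
Hence $P_L=P$ for small $\eta$.

If some $g_m=1$, let $i$ be the first such index. The criterion applies with $P=\mathbf e_i$ and $\ell_m=c_i(1+g_m)/2$. Taking $g=1$ gives $P_H=\mathbf e_1$.

Otherwise write $g_m=e^{-2\mathrm i\phi_m}$ with $0<\phi_m<\pi$. The $\phi_m$ are not all equal, because $L\neq\emptyset$. Let $i$ and $j$ be the first indices where $\phi_m$ is least and greatest. Put $\theta=(\alpha,\beta)=(\phi_i,\pi-\phi_j)$. The node $P=\langle r(\theta),\theta\rangle$ is the only point of $L$ supported in $\{i,j\}$.

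Take $\ell_m=A+Bg_m$, with $A,B$ determined by $\ell_i=c_ie^{-\mathrm i\alpha}$ and $\ell_j=c_je^{\mathrm i\beta}$. If $m\ne i$ and $g_m=g_i$, then $|\ell_m|=c_i<c_m$. The same holds with $j$ in place of $i$. For the remaining $m$ we have $\alpha<\phi_m<\pi-\beta$. In the limit $c_i=c_j=1$,
$$\ell_m=\frac{e^{\mathrm i(\beta-\alpha)}+g_m}{e^{-\mathrm i\alpha}+e^{\mathrm i\beta}},\qquad|\ell_m|=\frac{\bigl|\cos\bigl(\phi_m+\frac{\beta-\alpha}2\bigr)\bigr|}{\cos\frac{\alpha+\beta}2}<1 .$$
So $|\ell_m|<c_m$ when the weights are close to $1$. There are finitely many flats, so one choice of constants works for all of them. ∎

## 5. Proof of Theorem A

We use induction on $n$. Let $K\subsetneq[n]$. By induction and Lemma 3.1, $\pi_1W_K$ is generated by the standard loops. Its relations are (R1) and (R3) for indices in $K$, and (R2) for all nonempty subsets of $K$, including $K$ itself. In particular, $N_K$ is generated by the $a_v$ with $v\in\mathbb Z^K$.

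Put $X_c=U_c^\circ/G$. For small $c>0$, we have $\pi_1X_c=\mathbb Z^n$, generated by $\gamma_1,\dots,\gamma_n$. For large $c$, we have $X_c\simeq X$.

By (2b), crossing a critical value $c$ glues in one piece for each orbit of critical points $P$ at that level. The piece is $B^\circ/G_P$, where $B$ is a small ball around $P$ and $G_P$ is the stabilizer. It is glued along its *lower part* $(U_c\cap B)^\circ/G_P$.

Suppose $P$ is not one of the points listed in Lemma 4.1. Then every flat of codimension at most $2$ through $P$ has its minimum elsewhere, so it meets $U_c\cap B$ by convexity. By Lemma 2.2, the gluing does not change $\pi_1$. It remains to treat the points $\mathbf e_m$ and the nodes.

### 5.1. The points $\mathbf e_m$

Here the glued piece is equivalent to $W_K$, with $K=[n]\setminus m$.

The first positive critical value occurs only on the orbit of $\mathbf e_1$. The lower part there meets only coordinate hyperplanes. So the new group is $\mathbb Z^n*_{\mathbb Z^K}\pi_1W_K$. This adds the generator $\gamma_0$ and the relations of $W_K$. For $n=1$ the proof ends here.

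Let $m>1$. We claim that the standard loops $\gamma_0$ and $\gamma_j$ $(j\in K)$ generate the fundamental group of the lower part. For small $t>0$, the simple point $R=t\mathbf e_1+(1-t)\mathbf e_m$ lies in $U_c\cap B$. So does the polydisc
$$O=\{|z_1|<t+\varepsilon',\ \ |z_m-1+t|<\varepsilon,\ \ |z_j|<\varepsilon\ (j\ne1,m)\}$$
for $\varepsilon\ll\varepsilon'\ll t$. This polydisc meets every hyperplane through $\mathbf e_m$. By Lemma 2.2, it suffices to prove the claim for $O^\circ/G_K$.

Project this space to the $x_1$-plane. Over a small disc around $t^{p_1}$ we have the local model $W_{K\setminus1}$ at $R$. Outside a smaller disc, the projection is a product whose fibre is homotopy equivalent to $T_{K\setminus1}$. By van Kampen's theorem, $\gamma_1$ and $\pi_1W_{K\setminus1}$ generate. This proves the claim.

These generators map to the standard loops in both $X_c$ and $W_K$. So the gluing imposes exactly the relations of $W_K$. Taken together, the points $\mathbf e_m$ contribute all of (R2), and otherwise only relations from (R1) and (R3).

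### 5.2. The nodes

Let $P=\langle r(\theta),\theta\rangle$ be a node, with $\theta=(\pi k/p_i,\pi l/p_j)$. Put $c=\rho(P)$, $K=[n]\setminus\{i,j\}$ and
$$\Lambda=\tfrac{2\pi}{p_i}\mathbb Z\oplus\tfrac{2\pi}{p_j}\mathbb Z .$$
For $\lambda=(2\pi k'/p_i,2\pi l'/p_j)\in\Lambda$, let
$$A_\lambda=\langle a_v:\ v_i=k',\ v_j=-l'\rangle\subset\pi_1X_c .$$

**Claim.** *The gluing at $P$ imposes exactly the relations $[A_0,A_{2\theta}]=1$.*

Given (R1), these are the relations $[\gamma_0,a_v]=1$ with $(v_i,v_j)=(k,-l)$. So the claim completes the proof of Theorem A. We prove it by induction on the critical value.

**Step 1: the local relations.** Let $E$ be the $(i,j)$-coordinate plane. The hyperplanes $gH$ cut $E$ in lines. By (2), the point $\langle r(\psi),\phi\rangle$ lies on a line exactly when $\phi\in\pm\psi+\Lambda$. It then lies on two lines if $2\psi\in\Lambda$, and on one otherwise.

Let $y,y'$ be the equations of the two lines through $P$, each with constant term $1$. The coordinates $(z_K,y,y')$ give $B^\circ/G_K\simeq Y_K$.

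Choose $\psi$ very close to $\theta$, with $\mathbb R\psi\cap\Lambda=0$ and $\rho(\langle r(\psi),\psi\rangle)<c$. This is possible because $r(s\theta)$ increases with $s$. The points
$$R=\langle r(\psi),\psi\rangle\in\{y=0\},\qquad R'=\langle r(\psi),2\theta-\psi\rangle\in\{y'=0\}$$
are simple and lie in $U_c\cap B$.

Let $O\subset U_c\cap B$ be the product of a thin convex neighbourhood of $[R,R']$ in $E$ with a much smaller polydisc in $z_K$. Cutting $O$ in the middle gives
$$\pi_1(O^\circ/G_K)=\pi_1W_K*_{\mathbb Z^K}\pi_1W_K=(N*N')\rtimes\mathbb Z^K,$$
where $N,N'$ are the copies of $N_K$ at $R,R'$. Since $O$ meets every hyperplane through $P$, this group surjects onto the fundamental group of the lower part.

The projection $(z_K,y)$ to $W_K$ maps $N$ isomorphically onto $N_K$ and kills $N'$. The projection $(z_K,y')$ does the reverse. By Lemma 3.2, $\pi_1(O^\circ/G_K)\to\pi_1Y_K$ is surjective, and its kernel is normally generated by $[N,N']$. Hence the gluing imposes exactly the relations $[N,N']=1$. We must now identify the images of $N$ and $N'$ in $\pi_1X_c$.

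**Step 2: replacing the chord by an arc.** Let $h(t)=\langle r(\psi),\psi+2t(\theta-\psi)\rangle$ for $0\le t\le1$. Let $h_0(t)=(1-t)R+tR'$, and put $d=\|R-R'\|$. Then
$$\|h(t)-h_0(t)\|\le Ct(1-t)d^2 .$$
Since $\|R-P\|=\|R'-P\|\ge d/2$, we also have
$$|y(h_0(t))|\ge\kappa td,\qquad|y'(h_0(t))|\ge\kappa(1-t)d .$$
The constants $C,\kappa>0$ do not depend on $\psi$. For $\psi$ close to $\theta$, the linear homotopy from $h_0$ to $h$ thus meets the lines only at $R$ and $R'$. It stays in $U_c\cap B$ by convexity. So we may join $R$ to $R'$ by the arc $h$.

**Step 3: tails.** A *tail* is a path $\sigma$ in $E\cap U_c$ that starts in $\{z_i,z_j>0,\ z_i+z_j<1\}$, avoids the coordinate axes, and meets the lines only at its endpoint, which is simple.

Stop the tail just before its end and translate it by a tiny positive vector in the coordinates $z_K$. (Compare the "infinitesimal inclusions" of [KMOT2].) This gives a base path to the local model $W_K$ at the endpoint. Let $N(\sigma)\subset\pi_1X_c$ be the resulting image of $N_K$.

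Because $N_K$ is normal in $\pi_1W_K$, the subgroup $N(\sigma)$ is unchanged by homotopies of tails and by changes of the tail near its endpoint. It contains the translate of every small loop around the line based along $\sigma$, since $z_K$ is constant on such a loop. Prefixing $\sigma$ by a loop in the quotient conjugates $N(\sigma)$ by the translate of that loop. For a positive real tail, $N(\sigma)=A_0$.

**Step 4: a Wirtinger computation.** Put $r_s=r(s\psi)$ for $0<s\le1$. Let $r_0$ be the limit as $s\to0$; its coordinates sum to $1$. Put $r_s=e^sr_0$ for $s<0$. Define
$$\Psi:[-1,1]\times\mathbb R^2\to E\cap U_c,\qquad\Psi(s,\phi)=\langle r_s,\phi\rangle .$$
The preimage of the lines is the union of the V-shaped curves
$$V_\lambda=\{(s,\lambda\pm s\psi):0\le s\le1\},\qquad\lambda\in\Lambda .$$
The curve $V_\lambda$ forms two sides of the triangle $\Delta_\lambda=\{(s,\lambda+t\psi):|t|\le s\le1\}$. Since $\mathbb R\psi\cap\Lambda=0$, these triangles are disjoint, and all points of $V_\lambda$ map to simple points.

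The complement $\Omega$ of the triangles retracts onto the plane $s=-1$ by decreasing $s$. So $\Omega$ is simply connected.

Consider a path from $(-1,0)$ that runs in $\Omega$ and ends on $V_\lambda$. Its image is a tail. To compute its subgroup, slide the endpoint to the vertex $(0,\lambda)$. We may then use the path that runs in the bottom plane to $(-1,\lambda)$ and rises vertically. Thus the subgroup is
$$\gamma_i^{k'}\gamma_j^{-l'}A_0\,\gamma_j^{l'}\gamma_i^{-k'}=A_\lambda .$$
A loop that crosses $\Delta_\lambda$ once and otherwise lies in $\Omega$ is a meridian of $V_\lambda$ based along such a path. So its image lies in $A_\lambda$.

The arc $h$ is the image of the segment from $(1,\psi)\in V_0$ to $(1,2\theta-\psi)\in V_{2\theta}$. This segment is transverse to the triangles, and it meets $\Delta_0$ and $\Delta_{2\theta}$ only at its endpoints. If $\psi$ is close enough to $\theta$, any other triangle it meets has $\lambda=2s\theta$ with $0<s<1$.

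Choose the base path in $\Omega$, ending near the first endpoint of the segment. Then $N$ maps onto $A_0$, and $N'$ maps onto $wA_{2\theta}w^{-1}$ for some
$$w\in\langle A_{2s\theta}:\ 0<s<1,\ 2s\theta\in\Lambda\rangle .$$
Each such $s\theta$ defines a node of smaller critical value. By induction, $w$ centralizes $A_0$ in $\pi_1X_c$. Hence $[N,N']=1$ is equivalent to $[A_0,A_{2\theta}]=1$. This proves the claim and Theorem A. ∎

## 6. Proof of Theorem B

Write $C(v)$ for the relation $[\gamma_0,a_v]=1$. Given (R1), it is equivalent to $C(-v)$. Relation (R2) for $K=\{m\}$ implies that $D_{\{m\}}$ commutes with $\gamma_m$. Therefore
$$a_va_{v+\mathbf e_m}\cdots a_{v+(p_m-1)\mathbf e_m}=a_{v+\mathbf e_m}\cdots a_{v+p_m\mathbf e_m}. \tag{3}$$
So any $p_m$ consecutive members of the family $(a_{v+t\mathbf e_m})_{t\in\mathbb Z}$ generate a subgroup containing the whole family.

**Part 1.** Call $(v,i,j)$ *admissible* if $u_j<0<u_i<u_j+1$. We derive $C(v)$ by lexicographic induction on $(u_i-u_j,\ i+j)$, which takes finitely many values. Replacing the triple by $(-v,j,i)$ if necessary, assume $i<j$.

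By (3), we may assume for every $m\ne i,j$ that
$$u_m\in[u_j,u_j+1)\ \text{ if } m<j,\qquad u_m\in(u_j,u_j+1]\ \text{ if } m>j .$$
There are three cases.

* If some such $u_m$ is negative, then $(v,i,m)$ is a smaller admissible triple.
* If $0<u_m<u_i$ for some $m$, or $u_m=u_i$ for some $m<i$, then $(v,m,j)$ is a smaller admissible triple.
* Otherwise $w=v+p_j\mathbf e_j$ lies in $\mathcal V$, with $i(w)=i$ and $j(w)=j$. Then $v=\hat w$.

**Part 2.** Let $T=T_{[n]}$ and $S=T\setminus X$. A small compact torus in $X$ is a deformation retract of $T$. So the homology sequence of $(T,X)$ splits, and duality gives
$$H_2(X)\cong H_2(T)\oplus H_3(T,X)\cong\mathbb Z^{\binom n2}\oplus H_c^{2n-3}(S).$$

For a flat $L$, put $L^*=L\cap(\mathbb C^*)^n$. The map $\nu:H^*\to S$ is finite. Its fibre over the image of $z$ corresponds to the set of hyperplanes $gH$ through $z$. The sheaf $\mathcal Q=\nu_*\mathbb Z/\mathbb Z$ is supported on the images of the sets $L^*$, where $L=H\cap gH$ has codimension $2$. We obtain an exact sequence
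$$H_c^{2n-4}(H^*)\to H_c^{2n-4}(S,\mathcal Q)\to H_c^{2n-3}(S)\to H_c^{2n-3}(H^*)\to0 .$$

The last group is $H_1(H^*)=\mathbb Z^n$. The first map factors through the restrictions to the groups $H_c^{2n-4}(L^*)\cong H_c^{2n-4}(L)$. Each restriction factors through $H_c^{2n-4}(H)=0$, so the first map is zero.

By Poincaré duality, $H_c^{2n-4}(S,\mathcal Q)$ is a direct sum over the $G$-orbits of codimension-two flats $L$ with $L^*\ne\emptyset$. The summand for $L$ is the group of coinvariants of
$$\mathbb Z^{\{\text{hyperplanes containing }L\}}/\mathbb Z\cdot(1,\dots,1)$$
under the setwise stabilizer of $L$.

Write $L=\{\sum z_m=\sum g_mz_m=1\}$. The hyperplane $\sum h_mz_m=1$ contains $L$ exactly when $h_m=1-t+tg_m$ for some $t\in\mathbb C$ and all $m$. There are two cases.

*(a) The numbers $1,g_1,\dots,g_n$ take at least three values.* The map $w\mapsto1-t+tw$ sends three points of the unit circle into that circle. It is therefore constant or preserves the circle, so $t=0$ or $t=1$. Exactly two hyperplanes contain $L$, and the stabilizer is trivial because $g^2\ne1$. The summand is $\mathbb Z$. These orbits correspond to the pairs $\{g,g^{-1}\}$. Writing $g_m=e^{2\pi\mathrm iu_m}$, inversion interchanges $i(v)$ and $j(v)$. So there are $|\mathcal V|$ such orbits.

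*(b) The $g_m$ equal a constant $\zeta\ne1$ on a set $K$ and equal $1$ elsewhere.* Then
$$L=\Bigl\{\sum_{m\in K}z_m=0,\ \sum_{m\notin K}z_m=1\Bigr\},$$
and $L^*\ne\emptyset$ exactly when $2\le|K|\le n-1$. The stabilizer $\mu_{d_K}$ permutes the $d_K$ hyperplanes containing $L$ simply transitively. The summand is $\mathbb Z/d_K$.

This proves the formula for $H_2(X)$. Next, $H_2(M)$ is torsion-free, and $H^2(M)$ is spanned by products of degree-one classes [OT]. Hence the Hurewicz map $\pi_2M\to H_2M$ is zero. Spheres in $X$ lift to $M$, so $\pi_2X\to H_2X$ is also zero. Hopf's exact sequence gives $H_2(\pi_1X)=H_2(X)$.

**Part 3.** We have $H_1(X)=\mathbb Z^{n+1}$, so at least $n+1$ generators are needed. The Schur multiplier of a group with $r$ defining relations is generated by $r$ elements. If a prime $q$ divides every $p_m$, part 2 gives
$$\dim_{\mathbb F_q}H_2(\pi_1X)\otimes\mathbb F_q=\tbinom n2+n+|\mathcal V|+(2^n-2-n).$$
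This is the number of relations in part 1. When all $p_m=p$, exactly $1+(2^n-1)(p-1)$ elements of $G$ fail condition (a), which gives the value of $|\mathcal V|$.

**Part 4.** By Terasoma's theorem, (1) is a presentation. Its last family consists of the relations $C(v)$, where $v$ is a nonconstant sign vector on $K=I\cup J$, extended by zero. We show by induction on $|K|$ that one relation for each $K$ suffices. For $|K|=2$ there is only one.

Let $|K|\ge3$, and let $w\pm\mathbf e_m$ be two nonconstant sign vectors on $K$. Then $w$ has both signs and smaller support, so $C(w)$ holds. By (3), $a_{w-\mathbf e_m}a_w=a_wa_{w+\mathbf e_m}$. So $C(w-\mathbf e_m)$ and $C(w+\mathbf e_m)$ are equivalent. The nonconstant sign vectors span a connected subgraph of the cube $\{\pm1\}^K$, and the assertion follows. ∎

## 7. Proof of Theorem C

For $n\le3$, the cone over the arrangement is simplicial; for $n=3$ it is the reflection arrangement $D_4$. So $X^{(n)}$ is aspherical by Deligne's theorem [De].

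For $n\ge5$, the $\binom n2>n$ elements $a_{\mathbf e_i+\mathbf e_j}$ $(i<j)$ commute, by (1). They are meridians of distinct hyperplanes, so they are independent in $H_1(M)$. Thus $\pi_1X^{(n)}$ contains $\mathbb Z^{n+1}$. This is impossible for an aspherical affine variety of dimension $n$.

From now on $X=X^{(4)}$.

### 7.1. Results used

**Hessian K3 surfaces** ([DK]; [Ko, §§1–2]). For $x\in X$, put $x_0=1$ and consider the quartic surface
$$\sum_{i=0}^4y_i=0,\qquad\sum_{i=0}^4x_i\prod_{j\ne i}y_j=0 \tag{4}$$
in $\mathbb P^4$. It contains the ten lines $y_i=y_j=0$. Its only singularities are the ten ordinary double points $y_i=y_j=y_k=0$. Its minimal resolution is a K3 surface $S_x$, with twenty corresponding $(-2)$-curves $L_{ij}$ and $E_{ijk}$. The only intersections between distinct curves are $L_{ij}\cdot E_{ijk}=1$.

These curves span a primitive sublattice $\mathbf N$ of rank $16$ in the K3 lattice. Its orthogonal complement is
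$$\mathbf T=\mathrm U\oplus \mathrm U(2)\oplus A_2(-2),$$
where $\mathrm U$ is the hyperbolic plane. Let $\mathcal D$ be a component of the period domain of $\mathbf T$, a Hermitian symmetric domain of dimension $4$. Let $O^+(\mathbf T)$ be the group of isometries preserving $\mathcal D$, and $\Gamma$ the subgroup acting trivially on $\mathbf T^*/\mathbf T$. Then $O^+(\mathbf T)/{\pm\Gamma}\cong S_5$, and the period map $X\to\mathcal D/\Gamma$ is injective and $S_5$-equivariant.

We also use standard facts on K3 surfaces [Hu]: the Torelli theorem, surjectivity of the period map, Borel's algebraicity theorem, and Saint-Donat's description of projective models.

**Allcock's theorem** [A, §§5–6]. Let $\mathcal D$ be a complete connected Riemannian manifold of nonpositive curvature. Let $\Delta$ be locally a finite union of totally geodesic submanifolds of real codimension $2$. Let $\mathcal D'$ be the metric completion of the universal cover of $\mathcal D\setminus\Delta$. Suppose that every $T_\omega\mathcal D\setminus T_\omega\Delta$ is aspherical and every tangent space of $\mathcal D'$ is CAT(0). Then $\mathcal D\setminus\Delta$ is aspherical. The tangent spaces of $\mathcal D'$ are the completions of the induced covers of the spaces $T_\omega\mathcal D\setminus T_\omega\Delta$.

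**The Panov–Petrunin theorem** [PP]. For a finite subgroup $W\subset U(2)$, the completed universal cover of the regular locus of $\mathbb C^2/W$ is CAT(0). We need only the Weyl group of type $A_2$.

### 7.2. The image of the period map

Let $h_0\in\mathbf N$ be the sum of the twenty curves. It has degree $1$ on each of them, and $h_0^2=20$. Every other irreducible curve on $S_x$ maps to a curve in (4), so it meets the plane $y_0=0$ and hence one of the twenty. Thus $h_0$ is ample on $S_x$.

**Lemma 7.1.** *If $\xi\in\mathbf N^*$ is nonzero and $\xi\cdot h_0=0$, then $\xi^2<-1$.*

*Proof.* Label $E_{ijk}$ by the complementary pair. Both families of curves are then indexed by the edges of the complete graph on five vertices. The Gram matrix is
$$\begin{pmatrix}-2&\Pi\\ \Pi&-2\end{pmatrix},$$
where $\Pi$ is the adjacency matrix of the Petersen graph.

The matrix $\Pi$ has eigenvalue $3$ on constants, $-2$ on $V=\{(f_i+f_j)_{ij}:\sum f_i=0\}$, and $1$ on their orthogonal complement. Accordingly, the Gram matrix has eigenvalues $1,-4,-1$ on vectors $(a,a)$, and $-5,0,-3$ on vectors $(a,-a)$.

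Let $m=(a,b)\in\mathbb Z^{20}$ list the intersection numbers of $\xi$ with the curves, and let $m_\mu$ be its component of eigenvalue $\mu$. Then $m_0=0$. Also $m_1=0$, because the entries of $m$ sum to zero. Therefore
$$-\xi^2=\sum_{\mu<0}\|m_\mu\|^2/|\mu| .$$
Suppose $-\xi^2\le1$. Then $\|m\|^2\le5$. Since $\|m\|^2$ is even, it is at most $4$.

The condition $m_0=0$ says that the edge weighting $a-b$ has the same sum $k$ at each of the five vertices. Its total weight $5k/2$ is an integer of absolute value at most $4$. So $k=0$ and $m_{-5}=0$.

A nonzero weighting with all vertex sums zero has at least four nonzero edges. So $\|m\|^2\ge4$ if $a\ne b$. This also holds if $a=b$, since $a$ is then nonzero with sum zero.

It follows that $\|m\|^2=4$ and $m=m_{-4}$. So $a=b$ is a difference of two basis vectors, and $\Pi a=-2a$. This is impossible, because the entries of $\Pi a$ have absolute value at most $1$. ∎

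Let
$$\mathcal R=\{r\in\mathbf T:r^2=-2\}\cup\{t\in\mathbf T^*:t^2=-1/3\}.$$
Let $\mathcal H\subset\mathcal D$ be the locally finite union of the hypersurfaces $v^\perp$ for $v\in\mathcal R$. From the explicit form of $\mathbf T$, we have $6\mathbf T^*\subset\mathbf T$ and
$$t^2\in\mathbb Z\cup(\mathbb Z-\tfrac13)\quad\text{for all }t\in\mathbf T^*. \tag{5}$$
Let $\mathcal U\subset\mathcal D$ be the preimage of the image of $X$.

**Lemma 7.2.** *We have $\mathcal D\setminus\mathcal H\subset\mathcal U$.*

*Proof.* Let $\omega\in\mathcal D\setminus\mathcal H$. We first show that no root $\delta$ of the K3 lattice is orthogonal to both $\omega$ and $h_0$. Write such a root as $\delta=\xi+t$, with $\xi\in\mathbf N^*$ and $t\in\mathbf T^*$.

We cannot have $t=0$, because $h_0$ is ample on the surfaces $S_x$. So $t^2<0$, since $t\perp\omega$. If $\xi=0$, then $t\in\mathcal R$. Otherwise Lemma 7.1 gives $-1<t^2<0$, so $t^2=-1/3$ by (5). Both cases contradict $\omega\notin\mathcal H$.

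Take a marked K3 surface $S$ with period $\omega$. After changing the marking by reflections and a sign, $h_0$ is ample. The twenty classes have square $-2$ and degree $1$, so they are represented by smooth rational curves.

The five divisors
$$F_i=\sum_jL_{ij}+\sum_{\{j,k\}}E_{ijk}$$
have the same class $h$, since on $S_x$ they are the plane sections $y_i=0$. We have $h\cdot L_{ij}=1$, $h\cdot E_{ijk}=0$ and $h^2=4$. No point lies on more than three of the $F_i$. So $|h|$ is base-point free, and $\dim H^0(S,h)=4$.

Let $y_i$ be a section with divisor $F_i$. Restricting to the curves $E_{ijk}$ shows that any four of the $y_i$ are independent. We may therefore scale them so that $\sum y_i=0$.

These sections map $S$ onto an irreducible surface in $\mathbb P^3$ of degree at most $4$. The image contains all ten lines $y_i=y_j=0$, four of which lie in the plane $y_0=0$. So the image is a quartic and the map is birational. By Saint-Donat's theorem, the map is the minimal resolution of a surface with rational double points.

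On the plane $y_i=0$, the equation of the quartic restricts to $x_i\prod_{j\ne i}y_j$ for some constant $x_i$. Subtracting these five terms leaves a quartic form that vanishes on five planes, and hence is zero. So the image has the form (4). All $x_i$ are nonzero by irreducibility, and we normalize $x_0=1$.

Suppose $x\notin X$. Then there are square roots $y_i$ of the $x_i$ with $\sum y_i=0$. They give a singular point of (4) lying on none of the five planes. An exceptional curve over it is a root of $\mathbf T$ orthogonal to $\omega$, a contradiction. So $x\in X$ and $\omega\in\mathcal U$. ∎

The period map is algebraic and injective, and its target is normal of the same dimension. It is therefore an open immersion. Since $X$ is affine, the complement of its image has pure codimension one. By Lemma 7.2, $\Delta=\mathcal D\setminus\mathcal U$ is a union of some of the hypersurfaces $v^\perp$ with $v\in\mathcal R$. By equivariance, $\Delta$ is invariant under $O^+(\mathbf T)$.

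The group $\Gamma$ acts freely on $\mathcal U$. Indeed, an element fixing a period extends by the identity on $\mathbf N$ to a Hodge isometry fixing the ample class $h_0$. By the Torelli theorem, it comes from an automorphism of $S_x$ preserving each of the twenty curves. This automorphism multiplies each $y_i$ by a scalar. The scalars are equal, because $\sum y_i=0$ is the only linear relation. So the automorphism is trivial.

Thus $\mathcal D\setminus\Delta$ is a covering space of $X$.

### 7.3. The local structure of $\Delta$

Fix $\omega\in\mathcal D$. The vectors of $\mathcal R$ orthogonal to $\omega$ lie in a negative definite real $4$-space. Its complexification is identified with $T_\omega\mathcal D$, isometrically up to sign and scale. Let $r,r'$ denote such vectors of square $-2$, and $t,t'$ such vectors of square $-1/3$.

* The two $\mathrm U$-coordinates of $r$ are odd, and the same holds for $r'$. So $r\cdot r'$ is even, and it vanishes if $r'\ne\pm r$.
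* The integer $r\cdot t$ has absolute value at most $\sqrt{2/3}$, so it vanishes.
* If $t'\ne\pm t$, then $t\cdot t'\in\{0,\pm\frac16\}$. The value $0$ is excluded by applying (5) to $t+t'$.

The reflection in $t$ is $u\mapsto u+6(u\cdot t)t$, which lies in $O^+(\mathbf T)$. So the vectors $t$ form a simply laced root system with no orthogonal pair. It is empty or of type $A_1$ or $A_2$. In the last case, if $\Delta$ contains two of the three mirrors, it contains the third by invariance.

Hence $(T_\omega\mathcal D,T_\omega\Delta)$ is an orthogonal product of an empty arrangement, copies of $(\mathbb C,0)$, and at most one $A_2$ arrangement. Its complement is aspherical. Its completed universal cover is a product of CAT(0) spaces: a Euclidean space, cones of infinite angle, and possibly the space in the Panov–Petrunin theorem.

It remains to check that the induced local covers are the universal ones. Let $\Delta_\omega$ be the union of the components of $\Delta$ through $\omega$. These components are complete and totally geodesic. So the exponential map identifies $T_\omega\mathcal D\setminus T_\omega\Delta$ with $\mathcal D\setminus\Delta_\omega$. For a small ball $B$ around $\omega$, the composite
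$$B\setminus\Delta\to\mathcal D\setminus\Delta\to\mathcal D\setminus\Delta_\omega$$
is therefore a homotopy equivalence. Thus the local fundamental group injects into $\pi_1(\mathcal D\setminus\Delta)$, as required.

Allcock's theorem now shows that $\mathcal D\setminus\Delta$ is aspherical. Hence so is $X^{(4)}$. ∎
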